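# A short proof of the Rao theorem for triads

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction

0. Notations and preliminaries
1. The biliaison class of a vector bundle
2. The biliaison class of a triad
3. Curves and triads: the Rao correspondence

## Introduction

The subject of this note is the classification of families of space curves up to biliaison. Over a field, Rao [R1] showed that the biliaison class of a curve $C\subset\mathbf P^3$ is determined by the graded module $H^1_*\mathcal J_C$, taken up to shift. In a family this module does not commute with base change. Hartshorne, Martin-Deschamps and Perrin [HMDP3] therefore replaced it by a three-term complex, the *Rao triad*, and extended Rao's theorem to families over a noetherian local ring with infinite residue field.

Their proof has two stages. The first, in [HMDP1], classifies families by pseudo-isomorphism classes of sheaves. It uses the theory of coherent functors [H1], notably a relative Horrocks criterion. The second, in [HMDP3], matches these classes with those of triads. It uses an equivalence between triads and triadic sheaves, and calculus-of-fractions lemmas on both sides.

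We give a direct proof which uses none of this machinery and allows an arbitrary residue field. It rests on three observations.

1) The curves cut out by sections of a given vector bundle form part of a single biliaison class. To pass from one to another, exchange the sections one at a time.

2) The cone of a pseudo-isomorphism between triads of free modules is, after a harmless modification, the beginning of a free resolution. Hilbert's syzygy theorem then shows that the two triads define the same biliaison class. Since this class is an invariant of each arrow, chains of arrows never have to be shortened.

3) If two families differ by an elementary biliaison, the transposes of their Rao triads extend to free resolutions of two modules which agree in large degrees. The common truncation joins the two triads.

Section 1 proves the first observation and Section 2 the other two. In Section 3 we deduce the following statements, for any noetherian local ring $A$. The first is the main theorem of [HMDP3], numbered 3.9 there; the second is their 3.10.

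**Theorem 3.3.** *Let $\mathcal C,\mathcal C'$ be families of curves over $A$, with Rao triads $L,L'$. They lie in the same biliaison class if and only if $L$ is pseudo-isomorphic to $L'(h)$ for some integer $h$.*

**Theorem 3.4.** *Every triad is pseudo-isomorphic to a shift of a Rao triad of a family of curves.*

Apart from the arguments written below, their proofs use only textbook results. As a complement we also recover the theorem on odd liaison, [HMDP3] 3.13. The description of minimal families ([HMDP2], restated as [HMDP3] 3.11) is a separate result and is not treated here.

Several ingredients come from earlier work.

- Changing sections of a bundle is the classical method in codimension two ([R1], [R2], cf. also [HK]). The version closest to ours is Hartshorne's, [H2] 2.5 and 2.9, over an algebraically closed field. There and in [HMDP2] 1.4, the new section comes from a dimension count on an incidence variety. Our Lemma 1.3 replaces this count, and so removes the hypothesis on the residue field.
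- The first half of Lemma 1.4 appears in the proof of [HMDP2] 2.6, and the construction in Lemma 2.2 is that of [HMDP3] 1.14.
- Proposition 2.3 is the analogue for triads of [HMDP1] 2.4, with a different proof.
- Truncation is the "désaturation" of [HMDP3], whose Remark 3.3.2 suggests applying it to the dualizing sheaf, as we do in 3.2.

## 0. Notations and preliminaries

Throughout, $A$ is a noetherian local ring with residue field $k$. We put $R=A[X,Y,Z,T]$ and write $\mathcal O$ for the structure sheaf of $\mathbf P^3_A$. A bar denotes the *reduction* $-\otimes_Ak$. *Flat* means flat over $A$.

### a) Graded modules and split sheaves

All $R$-modules are graded and all maps have degree $0$. A *free* $R$-module is a finite sum of modules $R(n)$, and a *split* (dissocié) sheaf is a finite sum of sheaves $\mathcal O(n)$. The two correspond under $F\mapsto\widetilde F$ and $H^0_*$. A split sheaf has $H^1_*=H^2_*=0$, so an extension of split sheaves is split. The symbol $^\vee$ denotes the dual over $R$ or $\mathcal O$. Every line bundle on $\mathbf P^3_A$ is some $\mathcal O(n)$.

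**Lemma 0.1.** *Let $K_2\to K_1\to K_0$ be a complex of finitely generated $R$-modules, or of coherent sheaves on $\mathbf P^3_A$, with $K_0$ flat. If its reduction is exact, then it is exact and $\operatorname{Coker}(K_1\to K_0)$ is flat.*

**Proof.** The map $\operatorname{Coker}(K_2\to K_1)\to K_0$ has injective reduction. By the local flatness criterion ([M] 22.5), it is injective with flat cokernel. The criterion is applied in each degree, or at each closed point of $\mathbf P^3_A$; these points lie in the closed fibre. ∎

**Lemma 0.2.** *Let $W$ be a finitely generated $R$-module.*

*1) If $W$ is flat and $0\to S\to F_3\to F_2\to F_1\to F_0\to W\to0$ is exact with the $F_i$ free, then $S$ is free.*

*2) If $\widetilde W$ is flat, then $W_{\ge n}$ has a free resolution of length at most $3$ for $n\gg0$.*

*3) If $W$ is finite over $A$, then $\operatorname{Ext}^i_R(W,R\otimes_AQ)=0$ for $i\le3$ and every $A$-module $Q$.*

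**Proof.** 1) All the syzygies are flat, so the reduced sequence is exact and $\overline S$ is free by Hilbert's theorem. Lifting a basis gives a map from a free module to $S$. It is surjective by Nakayama's lemma and injective by 0.1.

2) For $n\gg0$ the module $W_n=H^0\widetilde W(n)$ is flat ([AG] III, proof of 9.9). The socle of $\overline W$ is finite-dimensional, so $\overline W_{\ge n}$ has zero socle for $n\gg0$. By the Auslander–Buchsbaum formula its projective dimension is at most $3$. Now argue as in 1).

3) For large $n$, the sequence $X^n,Y^n,Z^n,T^n$ kills $W$, and it is regular on $R\otimes_AQ=Q[X,Y,Z,T]$. ∎

### b) Curves and biliaison

A *family of curves* is a flat closed subscheme $\mathcal C\subset\mathbf P^3_A$ whose fibres are nonempty and locally Cohen–Macaulay of pure dimension one. A *surface* is a flat family of surfaces, that is, the zero scheme of a form $q$ of positive degree with $\bar q\ne0$. Every family of curves lies on a surface.

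Two families differ by an *elementary biliaison* if they lie on a surface $\Sigma$ and $\mathcal J_{\mathcal C/\Sigma}\simeq\mathcal J_{\mathcal C'/\Sigma}(h)$ for some $h$. *Biliaison* is the equivalence relation so generated ([HMDP1] 1.5, 1.7).

**Lemma 0.3.** *Let $\mathcal C$ be a family of curves and put $\omega_{\mathcal C}=\mathcal Ext^2(\mathcal O_{\mathcal C},\mathcal O)$. Then $\omega_{\mathcal C}$ is flat, and $\mathcal Ext^i(\omega_{\mathcal C},\mathcal O)$ is $\mathcal O_{\mathcal C}$ for $i=2$ and zero otherwise. Moreover $\mathcal Hom(\mathcal J_{\mathcal C},\mathcal O)=\mathcal O$.*

**Proof.** Take an exact sequence $0\to\mathcal E_2\to\mathcal E_1\to\mathcal O\to\mathcal O_{\mathcal C}\to0$ with $\mathcal E_1$ split. The sheaf $\mathcal E_2$ is flat with locally free reduction, hence locally free. The complex $0\to\mathcal O\to\mathcal E_1^\vee\to\mathcal E_2^\vee$ has exact reduction, because $\overline{\mathcal C}$ has codimension two. By 0.1 it is exact and its cokernel $\omega_{\mathcal C}$ is flat. Exactness gives the last assertion, and dualizing again computes the $\mathcal Ext^i$. ∎

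## 1. The biliaison class of a vector bundle

In a) and b), $\mathcal E$ is a vector bundle of rank $r+1$ on $\mathbf P^3_A$. A *section of degree $n$* is an element of $H^0\mathcal E(n)$.

### a) Independent sections

**Definition 1.1.** A sequence of sections is *independent* if their reductions are linearly independent at every point of codimension $\le1$ of $\mathbf P^3_k$. A *frame* is an independent sequence of length $r$.

**Lemma 1.2.** *Let $\mathcal F$ be a vector bundle on $\mathbf P^3_k$. Let $\xi_1,\dots,\xi_m$ be non-closed points, not necessarily distinct, and let $H_j\subsetneq\mathcal F\otimes k(\xi_j)$ be subspaces. For $n\gg0$, some section of $\mathcal F(n)$ has its value at $\xi_j$ outside $H_j$ for every $j$.*

**Proof.** Let $\mathcal F_j\subset\mathcal F$ be the coherent subsheaf of sections whose value at $\xi_j$ lies in $H_j$. The support of $\mathcal F/\mathcal F_j$ has positive dimension. Hence $H^0\mathcal F_j(n)$ has codimension $\ge m$ in $H^0\mathcal F(n)$ for $n\gg0$. A vector space is not the union of $m$ such subspaces: this is standard if $k$ is infinite, and follows from $m\,|k|^{-m}<1$ if $k$ is finite. ∎

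**Lemma 1.3.** *Let $t,t'$ be independent sequences of lengths $<r$. There are sections $u$ of arbitrarily large degree such that $(t,u)$ and $(t',u)$ are both independent.*

**Proof.** Sections of $\overline{\mathcal E}$ of large degree lift to $\mathcal E$, so we may assume $A=k$. At a point $\xi$ of codimension $\le1$, consider the two quotients of $\mathcal E\otimes k(\xi)$ by the span of $t$ and by the span of $t'$. Call all these quotients *test spaces*. Each has dimension $\ge2$, and we want $u$ to be nonzero in all of them.

By 1.2, choose a section $x$ of large degree which is nonzero in the two test spaces at the generic point. It then vanishes in only finitely many test spaces. By 1.2 again, choose $y$ of large degree which is nonzero in those, and is linearly independent of $x$ in the two generic test spaces.

For each test space $V$, at a point $\xi$, the map
$$\lambda_V:k(\xi)^2\to V,\qquad(f,g)\mapsto fx+gy$$
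is now nonzero. It is injective for all but finitely many $V$. Apply 1.2 to $\mathcal O(-\deg x)\oplus\mathcal O(-\deg y)$ to find a nonzero pair of forms $(f,g)$ avoiding the finitely many nonzero kernels.

Divide $f$ and $g$ by their greatest common divisor. The pair still avoids these kernels, and now it vanishes at no point of codimension $\le1$. So $u=fx+gy$ is nonzero in every test space. Its degree is at least $\min(\deg x,\deg y)$. ∎

### b) The curve of a frame

Let $s=(s_1,\dots,s_r)$ be a frame. Put $\mathcal P_s=\bigoplus\mathcal O(-\deg s_i)$ and define $h_s$ by $(\det\mathcal E)(\sum\deg s_i)\simeq\mathcal O(h_s)$. We obtain a complex
$$0\to\mathcal P_s\xrightarrow{\ s\ }\mathcal E\xrightarrow{\ s_1\wedge\dots\wedge s_r\wedge\,\cdot\ }\mathcal O(h_s).\tag{1}$$
The image of the last arrow is $\mathcal J_{\mathcal C(s)}(h_s)$ for a closed subscheme $\mathcal C(s)$, which does not depend on the order of the $s_i$.

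**Lemma 1.4.** *1) The complex (1) and its reduction are exact, and $\mathcal C(s)$ is empty or a family of curves.*

*2) Let $0\to\mathcal P\to\mathcal E\to\mathcal J_{\mathcal C}(h)\to0$ be exact, with $\mathcal P$ split and $\mathcal C$ a family of curves. Then a basis $s$ of $\mathcal P$ is a frame, and $\mathcal C=\mathcal C(s)$.*

**Proof.** 1) Outside a closed subset of $\mathbf P^3_k$ of codimension $\ge2$, the reduction of (1) is a short exact sequence. Sections of vector bundles extend uniquely across such a subset, so the reduction of (1) is exact everywhere. By 0.1, the complex (1) is exact and $\mathcal C(s)$ is flat.

Thus (1) is exact on every fibre, and the fibres of $\mathcal C(s)$ have depth $\ge1$ at their closed points. They all have the same Hilbert polynomial, of degree $\le1$. So they are all empty or all curves.

2) The sequence remains exact after reduction, and its last term is then invertible in codimension $\le1$. So $s$ is a frame, and $\mathcal J_{\mathcal C(s)}(h_s)\simeq\mathcal E/\mathcal P\simeq\mathcal J_{\mathcal C}(h)$. By the last assertion of 0.3, this isomorphism and its inverse are multiplications by forms. Their product is $1$, so they are units of $A$ and the two ideals coincide. ∎

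**Lemma 1.5.** (Exchange) *Let $(t,v)$ be a frame. If $(t,u)$ is a frame and $\deg u$ is large enough, then $\mathcal C(t,u)$ is nonempty. If $\mathcal C(t,v)$ is nonempty too, the two families differ by an elementary biliaison.*

**Proof.** Consider the form $q=t_1\wedge\dots\wedge t_{r-1}\wedge v\wedge u$. Take $\deg u$ so large that $\deg q>0$ and $e=\deg u-\deg v>0$.

If $\bar q=0$, then 1.4 gives $\bar u=a\bar v+\sum a_i\bar t_i$, where $a$ is a form of degree $e$. Then $(\bar t,\bar u)$ is dependent wherever $a$ vanishes, which is excluded. So $q$ defines a surface $\Sigma$.

The map (1) for $(t,v)$ sends $u$ to $q$, and the map for $(t,u)$ sends $v$ to $-q$. Computing $\mathcal E/\langle t,v,u\rangle$ in these two ways gives
$$\mathcal J_{\mathcal C(t,u)/\Sigma}\simeq\mathcal J_{\mathcal C(t,v)/\Sigma}(-e).$$
The right side is contained in $\mathcal O_\Sigma(-e)$, which has no nonzero global section. So the left side is not $\mathcal O_\Sigma$, and $\mathcal C(t,u)$ is nonempty. ∎

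### c) The class $\beta(\mathcal N)$

Say that a family of curves $\mathcal C$ is *attached* to a vector bundle $\mathcal N$ if there are split sheaves $\mathcal P,\mathcal G$, an integer $h$ and an exact sequence
$$0\to\mathcal P\to\mathcal N\oplus\mathcal G\to\mathcal J_{\mathcal C}(h)\to0.\tag{2}$$
This notion is unchanged when $\mathcal N$ is twisted.

**Proposition-definition 1.6.** *1) Every vector bundle $\mathcal N$ has attached families, and they all lie in one biliaison class. We denote this class by $\beta(\mathcal N)$.*

*2) If $0\to\mathcal S\to\mathcal N\oplus\mathcal G\to\mathcal N'\to0$ is an exact sequence of vector bundles with $\mathcal S,\mathcal G$ split, then $\beta(\mathcal N)=\beta(\mathcal N')$.*

**Proof.** 1) Repeated use of 1.3 gives a frame of $\mathcal N\oplus\mathcal O^2$. After one exchange (1.3 and 1.5) its subscheme is nonempty, and it is attached to $\mathcal N$ by 1.4.

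Now let $\mathcal C,\mathcal C'$ be attached to $\mathcal N$. Adding split summands to the first two terms of the sequences (2), we may give them the same middle term $\mathcal E$. By 1.4, $\mathcal C=\mathcal C(s)$ and $\mathcal C'=\mathcal C(s')$ for two frames of $\mathcal E$.

For $i=1,\dots,r$ in turn, use 1.3 to replace the $i$-th entries of both frames by one and the same section $u_i$ of large degree. By 1.5, each step changes each family by an elementary biliaison. At the end both frames equal $(u_1,\dots,u_r)$.

2) Let $\mathcal N'\oplus\mathcal G'\to\mathcal J_{\mathcal C}(h)$ be surjective with split kernel. The kernel of the composite $\mathcal N\oplus\mathcal G\oplus\mathcal G'\to\mathcal J_{\mathcal C}(h)$ is an extension of split sheaves. So $\mathcal C$ is attached to both bundles. ∎

## 2. The biliaison class of a triad

### a) Triads and pseudo-isomorphisms

We use the definitions of [HMDP3] 1.7, 1.10, 1.11 and 1.13.

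**Definition 2.1.** A *triad* is a complex of $R$-modules $L=(L_1\to L_0\to L_{-1})$ such that:

- the homogeneous components of the $L_i$ are finite and flat over $A$;
- the homology module $h_1L$ is finitely generated over $R$;
- $h_0L$ and $h_{-1}L$ are finite over $A$.

It is *major* if the $L_i$ are free $R$-modules.

A morphism of triads $L\to L'$ is a *pseudo-isomorphism* (a *psi*) if, for every $A$-module $Q$, the map $h_i(L\otimes_AQ)\to h_i(L'\otimes_AQ)$ is bijective for $i=0$ and injective for $i=-1$. Two triads are *pseudo-isomorphic* if they are joined by a chain of psi between triads, in either direction.

A three-term complex $L$ of free modules is a triad exactly when $\widetilde L_1\to\widetilde L_0\to\widetilde L_{-1}\to0$ is exact. In that case $\mathcal N_L=\widetilde{h_1L}$ is a vector bundle.

For a free module $G$, write $L\oplus G$ for the triad obtained by adding $G$ to $L_1$, with zero differential. The projection $L\oplus G\to L$ is a psi.

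**Lemma 2.2.** *Every triad $L$ receives a psi from a major triad $L^\flat$ with the following property: if a major triad $M$ has a psi to $L$, then it has a psi to $L^\flat$.*

**Proof.** The homology of $L$ is finitely generated. So there is a quasi-isomorphism $F\to L$, where the $F_i$ are free and vanish for $i<-1$ (the graded form of [AG] III 12.3). Both complexes are flat and bounded on the right, so it remains a quasi-isomorphism after $\otimes_AQ$.

Let $L^\flat$ be the subcomplex $F_1\to F_0\to F_{-1}$. Then $L^\flat\otimes_AQ\to L\otimes_AQ$ is bijective on $h_0$ and $h_{-1}$.

Since $M$ is a bounded complex of projectives, a psi $M\to L$ lifts to $F$ up to homotopy. The lift lands in $L^\flat$, and it is a psi by the preceding bijections. ∎

### b) From pseudo-isomorphisms to biliaisons

**Proposition 2.3.** *Let $L\to L'$ be a psi of major triads. There is an exact sequence*
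$$0\to S\to h_1L\oplus G\to h_1L'\to0$$
*with $S$ and $G$ free. Consequently $\beta(\mathcal N_L)=\beta(\mathcal N_{L'})$.*

**Proof.** Choose a free module $G$ mapping onto $h_1L'\subset L'_1$. The resulting map $L\oplus G\to L'$ is a psi and is surjective on $h_1$. Let
$$K=(K_2\to K_1\to K_0\to K_{-1})$$
be its cone. The homology sequence gives $h_1K=h_0K=0$, together with the required exact sequence for $S=h_2K$.

The definition of a psi, applied to $Q=k$, also gives $h_0\overline K=0$. So $h_{-1}K$ is flat by 0.1. The sequence
$$0\to S\to K_2\to K_1\to K_0\to K_{-1}\to h_{-1}K\to0$$
is exact, and $S$ is therefore free by 0.2.1. The last assertion follows from 1.6.2. ∎

**Corollary-definition 2.4.** *Let $L$ be a triad and $M\to L$ a psi with $M$ major. The class $\beta(L):=\beta(\mathcal N_M)$ does not depend on $M$. It is unchanged if $L$ is shifted or replaced by a pseudo-isomorphic triad.*

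**Proof.** By 2.2 and 2.3, $\beta(\mathcal N_M)=\beta(\mathcal N_{L^\flat})$. If $L\to L'$ is a psi, so is $M\to L'$, whence $\beta(L')=\beta(L)$. Shifting $L$ only twists $\mathcal N_M$. ∎

### c) From biliaisons to pseudo-isomorphisms

**Proposition 2.5.** *Let $\mathcal F$ be a coherent sheaf whose reduction is a torsion sheaf. Let $L,L'$ be major triads with exact sequences*
$$0\to\widetilde P\to\mathcal N_L\to\mathcal F\to0,\qquad0\to\widetilde{P'}\to\mathcal N_{L'}\to\mathcal F\to0,$$
*where $P,P'$ are free. Then there are a major triad $L''$ and two psi $L\to L''\leftarrow L'$.*

**Proof.** The reduction of $\widetilde P\to\mathcal N_L$ is generically surjective, so its transpose is injective. By 0.1 we obtain an exact sequence
$$0\to\mathcal N_L^\vee\to\widetilde P^\vee\to\mathcal W\to0,\tag{3}$$
in which $\mathcal W=\mathcal Ext^1(\mathcal F,\mathcal O)$ is flat. Splice (3) with $0\to\widetilde L_{-1}^\vee\to\widetilde L_0^\vee\to\widetilde L_1^\vee\to\mathcal N_L^\vee\to0$ and take sections. Since $H^1_*\widetilde L_{-1}^\vee=0$, we get a free resolution
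$$0\to L_{-1}^\vee\to L_0^\vee\to L_1^\vee\to P^\vee\to W\to0$$
of a module $W$ with $\widetilde W=\mathcal W$. In the same way $L'$ gives a module $W'$ with $\widetilde{W'}=\mathcal W$.

For $n\gg0$ the modules $W_{\ge n}$ and $W'_{\ge n}$ are isomorphic. By 0.2.2 they have a free resolution $0\to F_3\to F_2\to F_1\to F_0$. Put
$$L''=(F_1^\vee\to F_2^\vee\to F_3^\vee).$$
This is a triad, because $\mathcal Ext^i(\mathcal W,\mathcal O)=0$ for $i\ge2$ by (3).

Lift the inclusion $W_{\ge n}\subset W$ to the resolutions and transpose. This gives a morphism $L\to L''$. After $\otimes_AQ$, the maps it induces on $h_0$ and $h_{-1}$ are
$$\operatorname{Ext}^i_R(W,R\otimes_AQ)\to\operatorname{Ext}^i_R(W_{\ge n},R\otimes_AQ)$$
for $i=2$ and $i=3$ respectively. By 0.2.3, applied to $W/W_{\ge n}$, the first is bijective and the second injective. So $L\to L''$ is a psi. The same argument applies to $L'$. ∎

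## 3. Curves and triads: the Rao correspondence

### a) Existence of Rao triads

**Definition 3.1.** ([HMDP3] 3.6) A *Rao triad* of a family of curves $\mathcal C$ is a major triad $L$ for which there is an exact sequence $0\to\mathcal P\to\mathcal N_L\to\mathcal J_{\mathcal C}\to0$ with $\mathcal P$ split.

In particular, $\beta(L)$ is then the biliaison class of $\mathcal C$.

**Proposition 3.2.** *Every family of curves has a Rao triad.*

**Proof.** By 0.3 and 0.2.2, $\omega_{\mathcal C}$ is the sheaf of a module with a free resolution $0\to F_3\to F_2\to F_1\to F_0$. By 0.3, the only homology of
$$0\to\widetilde F_0^\vee\to\widetilde F_1^\vee\xrightarrow{\ a\ }\widetilde F_2^\vee\xrightarrow{\ b\ }\widetilde F_3^\vee\to0$$
is $\operatorname{Ker}b/\operatorname{Im}a\simeq\mathcal O_{\mathcal C}$. The sheaf $\operatorname{Im}a=\widetilde F_1^\vee/\widetilde F_0^\vee$ has no $H^1$, so $1\in H^0\mathcal O_{\mathcal C}$ lifts to a global section $z$ of $\operatorname{Ker}b$. Then
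$$L=\big(F_1^\vee\oplus R\xrightarrow{(a,z)}F_2^\vee\xrightarrow{\ b\ }F_3^\vee\big)$$
is a major triad. The sheaf $\mathcal N_L$ consists of the pairs $(x,f)$ with $a(x)+fz=0$. Its projection to $\mathcal O$ has image $\mathcal J_{\mathcal C}$ and kernel $\widetilde F_0^\vee$. ∎

### b) The Rao theorem: fibres and image

**Theorem 3.3.** *Let $\mathcal C,\mathcal C'$ be families of curves over $A$, with Rao triads $L,L'$. They lie in the same biliaison class if and only if $L$ is pseudo-isomorphic to $L'(h)$ for some integer $h$.*

**Proof.** If $L$ and $L'(h)$ are pseudo-isomorphic, then $\beta(L)=\beta(L')$ by 2.4. These are the biliaison classes of $\mathcal C$ and $\mathcal C'$.

For the converse, 3.2 reduces us to one elementary biliaison:
$$\mathcal F:=\mathcal J_{\mathcal C/\Sigma}\simeq\mathcal J_{\mathcal C'/\Sigma}(h).$$
The kernel of the surjection $\mathcal N_L\to\mathcal J_{\mathcal C}\to\mathcal F$ is an extension of the line bundle $\mathcal J_\Sigma$ by a split sheaf, hence split. The same holds for $\mathcal N_{L'(h)}\to\mathcal F$. By 2.5, $L$ and $L'(h)$ are pseudo-isomorphic. ∎

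The case $\mathcal C=\mathcal C'$, $h=0$ of this argument shows that any two Rao triads of one family are pseudo-isomorphic, without a shift.

**Theorem 3.4.** *Every triad is pseudo-isomorphic to a shift of a Rao triad of a family of curves.*

**Proof.** By 2.2 we may assume the triad $L$ major. By 1.6 there is a sequence (2) with $\mathcal N=\mathcal N_L$ and $\mathcal G=\widetilde G$. Then $(L\oplus G)(-h)$ is a Rao triad of $\mathcal C$, and $L\oplus G\to L$ is a psi. ∎

Thus $\beta$ is a bijection from triads, up to pseudo-isomorphism and shift, to biliaison classes of families of curves.

### c) Complement: odd liaison

This paragraph is not used above. It relies on two basic facts about liaison in families.

(i) A family $\mathcal C$ contained in a complete intersection family $\mathcal D$ of larger degree is linked by $\mathcal D$ to a family $\mathcal C_1$, and $\mathcal J_{\mathcal C/\mathcal D}\simeq\mathcal Hom(\mathcal O_{\mathcal C_1},\mathcal O_{\mathcal D})$ (Kleppe [K] 2.4; see [HMDP1] 1.3, 1.4).

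(ii) Two families lie in the same biliaison class if and only if an even number of links joins them ([HMDP1] 1.8).

The next lemma is the mapping cone construction of [PS].

**Lemma 3.5.** *Let $0\to\mathcal E\to\mathcal F\to\mathcal N\to0$ be an exact sequence of vector bundles with $\mathcal F$ split. Then some member of $\beta(\mathcal N)$ is linked to a member of $\beta(\mathcal E^\vee)$.*

**Proof.** After twisting, and adding a split sheaf to $\mathcal F$ and $\mathcal N$, we have a surjection $\mathcal N\to\mathcal J_{\mathcal C}$ with split kernel $\mathcal P$. Let $\mathcal E_1$ be the kernel of $\mathcal F\to\mathcal J_{\mathcal C}$. Dualizing $0\to\mathcal E\to\mathcal E_1\to\mathcal P\to0$ and applying 1.6.2 gives $\beta(\mathcal E_1^\vee)=\beta(\mathcal E^\vee)$.

Using 1.2, choose two sections of $\mathcal F$, of large degrees $a,b$, whose images in $\mathcal J_{\mathcal C}$ have coprime reductions. These images define a complete intersection $\mathcal D$, which links $\mathcal C$ to a family $\mathcal C_1$. Map the Koszul resolution of $\mathcal J_{\mathcal D}$ to $\mathcal E_1\to\mathcal F$. The cone is a resolution
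$$0\to\mathcal O(-a-b)\to\mathcal E_1\oplus\mathcal O(-a)\oplus\mathcal O(-b)\to\mathcal F\to\mathcal J_{\mathcal C/\mathcal D}\to0.$$
By (i) and the Koszul resolution, $\mathcal J_{\mathcal C/\mathcal D}\simeq\omega_{\mathcal C_1}(-a-b)$. Dualizing and using 0.3, we get
$$0\to\mathcal F^\vee\to\mathcal E_1^\vee\oplus\mathcal O(a)\oplus\mathcal O(b)\to\mathcal J_{\mathcal C_1}(a+b)\to0.$$
So $\mathcal C_1$ is attached to $\mathcal E_1^\vee$. ∎

Write $M^*$ for the graded $A$-dual of $M$. Following [HMDP3] 1.26, a *dual triad* of $L$ is a truncation $L^\dagger=(L^*)_{>n}$, where $h_1(L^*\otimes_AQ)$ and $h_0(L^*\otimes_AQ)$ vanish in degrees $\le n$ for all $Q$. By 0.1, this condition says that $L_1\to L_0\to L_{-1}\to0$ is split exact over $A$ in degrees $\ge-n$. It holds for $n\ll0$.

**Theorem 3.6.** *Let $\mathcal C,\mathcal C'$ have Rao triads $L,L'$, and let $L^\dagger$ be a dual triad of $L$. An odd number of links joins $\mathcal C$ to $\mathcal C'$ if and only if some shift of $L'$ is pseudo-isomorphic to $L^\dagger$.*

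**Proof.** Put $B=L/L_{\ge-n}$. Then $L\to B$ is a psi, $L^\dagger=B^*$, and the terms of $B$ are finite and free over $A$.

For an $R$-module $M$ which is finite and free over $A$, let $K(M)$ be the Koszul complex of the four operators $X\otimes1-1\otimes X,\dots,T\otimes1-1\otimes T$ on $R\otimes_AM$. It is a free resolution of $M$ of length $4$, functorial in $M$. The self-duality of Koszul complexes identifies $K_i(M)^\vee$ with $K_{4-i}(M^*)(4)$, compatibly with the differentials up to sign.

Hence the total complex $F_5\to\dots\to F_{-1}$ of $K(B)$ resolves $B$. Its transpose, with $F_i^\vee$ placed in degree $4-i$, resolves $B^*(4)$. As in 2.2, we get psi
$$(F_1\to F_0\to F_{-1})\to B,\qquad(F_3^\vee\to F_4^\vee\to F_5^\vee)\to B^*(4).$$

The complex $\widetilde F$ is exact, since $\widetilde B=0$. Put $\mathcal N=\operatorname{Ker}(\widetilde F_1\to\widetilde F_0)$ and $\mathcal E=\operatorname{Coker}(\widetilde F_4\to\widetilde F_3)$. Then $\beta(L)=\beta(\mathcal N)$ and $\beta(L^\dagger)=\beta(\mathcal E^\vee)$, and there is an exact sequence of vector bundles
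$$0\to\mathcal E\to\widetilde F_2\to\mathcal N\to0.$$
By 3.5 and (ii), $\beta(L^\dagger)$ consists exactly of the families joined to $\mathcal C$ by an odd number of links. The theorem follows because $\beta$ is a bijection. ∎

## Bibliographical references

[AG] Hartshorne R., *Algebraic Geometry*, Graduate Texts in Mathematics 52, Springer, 1977.

[H1] Hartshorne R., Coherent functors, Adv. Math. 140, 1998, 44–94.

[H2] Hartshorne R., On Rao's theorems and the Lazarsfeld–Rao property, Ann. Fac. Sci. Toulouse Math. (6) 12, 2003, 375–393.

[HK] Herzog J. and Kühl M., Maximal Cohen–Macaulay modules over Gorenstein rings and Bourbaki-sequences, Adv. Stud. Pure Math. 11, 1987, 65–92.

[HMDP1] Hartshorne R., Martin-Deschamps M. and Perrin D., Un théorème de Rao pour les familles de courbes gauches, J. Pure Appl. Algebra 155, 2001, 53–76. Numbering as in arXiv:alg-geom/9710017.

[HMDP2] Hartshorne R., Martin-Deschamps M. and Perrin D., Construction de familles minimales de courbes gauches, Pacific J. Math. 194, 2000, 97–116. Numbering as in arXiv:alg-geom/9711007.

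[HMDP3] Hartshorne R., Martin-Deschamps M. and Perrin D., Triades et familles de courbes gauches, arXiv:math/9803111, 1998.

[K] Kleppe J. O., Liaison of families of subschemes in $\mathbf P^n$, Lecture Notes in Math. 1389, Springer, 1989, 128–173.

[M] Matsumura H., *Commutative Ring Theory*, Cambridge University Press, 1989.

[PS] Peskine C. and Szpiro L., Liaison des variétés algébriques I, Invent. Math. 26, 1974, 271–302.

[R1] Rao A. P., Liaison among curves in $\mathbf P^3$, Invent. Math. 50, 1979, 205–217.

[R2] Rao A. P., Liaison equivalence classes, Math. Ann. 258, 1981, 169–173.
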